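\documentstyle[preprint,aps]{revtex}
\begin{document}
\title{Polynomial Constants of Motion of $U(1)$-symmetric and Mixmaster Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the constants of motion that are polynomial in the gravitational momenta for $U(1)$-symmetric vacuum spacetimes on circle bundles over $S^2$. The degree is arbitrary, and the dependence on the three-metric may be non-local. On $S^3$ and the lens spaces, near any solution without further symmetry, each such constant is a polynomial in Geroch's invariant $K$. For the Mixmaster model we show that every constant of motion polynomial in the minisuperspace momenta is a number plus a multiple of the Hamiltonian. The vanishing of $K$ for that model is a special case. We also show that the Mixmaster solutions, other than Taub's, lie on a smooth hypersurface separating the data with $K>0$ from those with $K<0$.
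\end{abstract}

\section{Introduction}

Few constants of motion are known for spatially closed vacuum spacetimes. In the absence of symmetry there are none that are linear in the momenta, by a result of Kucha\v{r} \cite{kuchar}, and the work of Anderson and Torre \cite{at} excludes integrals of local densities. With two commuting Killing fields there are infinitely many \cite{husain}. With one Killing field there is the invariant $K$ of Geroch's $SL(2,R)$ transformation \cite{geroch,moncrief}, which is spatially non-local and quadratic in the momenta.

Grubi\v{s}i\'{c} and Moncrief \cite{gm} showed that $K$ is positive on an open set of $U(1)$-symmetric data on $S^3$, and that it vanishes for the Mixmaster spacetime to first order in the anisotropy. Berger and Moncrief \cite{bm} later proved exact vanishing by direct calculation and constructed the transformed spacetimes. Three points raised in \cite{gm} have, to our knowledge, remained unsettled. First, $K$ was the only observable known for the $U(1)$ class, and there could be others. Second, Schleich and Witt were reported to be seeking a proof that every quadratic constant of motion of the Mixmaster model is trivial. Third, the Mixmaster data appeared to lie on the boundary of the region $K>0$.

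We settle the first two points for polynomials of every degree, and confirm the third. The earlier non-integrability results for the Mixmaster model answer different questions. They concern the Painlev\'e property \cite{lmc}, the existence of a complete set of integrals \cite{ms,mr}, and scale-invariant integrals analytic at a complex equilibrium \cite{ms}. Here we exclude even a single integral, which need be conserved only at zero energy and may have arbitrary smooth coefficients on an arbitrarily small part of minisuperspace.

The main step in the $U(1)$ case uses the many-fingered time of General Relativity. A constant of motion of degree $d$ has that degree on {\em every} Cauchy surface. We show that its derivative of order $d+1$ therefore vanishes on any $d+1$ perturbations with disjoint supports. This reduces a non-local problem to a local one.

Several tools are borrowed. The passage from additivity to locality is known for unconstrained fields \cite{bdlr}. The inversion of underdetermined operators by differential operators follows Gromov \cite{gromov}. Our classification of local symmetries adapts the induction of Anderson and Torre \cite{at}. Expansion of polynomial integrals in exponentials was used for Toda systems by Kozlov and Treschev \cite{kt}.

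The paper is arranged as follows. Section II recalls the reduced equations and states the main theorem. Section III constructs localized variations of the data, and section IV classifies the local symmetries. Section V proves the theorem. Section VI treats the Mixmaster model, and section VII contains some concluding remarks.

\section{$U(1)$-symmetric Spacetimes and Geroch's Invariant}

Write the metric on the circle bundle of Chern number $n$ over $S^2\times R$ as $\lambda^{-1}g+\lambda(dx^3+\beta)^2$, and let $\omega$ be the twist potential. Then $X=(\lambda,\omega)$ is a map into the hyperbolic plane, with metric $\langle\,,\rangle=\lambda^{-2}(d\lambda^2+d\omega^2)$. The vacuum equations become \cite{geroch,moncrief}
\begin{equation}
R_{\mu\nu}(g)=\frac12\langle\partial_\mu X,\partial_\nu X\rangle,\qquad \nabla^\mu\partial_\mu X=0. \label{ewm}
\end{equation}
Let $\Gamma$ be the space of smooth canonical data $z=(\gamma,\pi;\lambda,p;\omega,r)$ on $S^2$, where $\gamma$ is the induced two-metric, and let $\Omega$ be its symplectic form. The constraints $\Phi=({\cal H},{\cal H}_a)$ are
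\begin{eqnarray}
{\cal H}&=&\gamma^{-1/2}\Big[\pi^{ab}\pi_{ab}-(\pi^a_a)^2+\frac{\lambda^2}{2}(p^2+r^2)\Big]
+\gamma^{1/2}\Big[-R(\gamma)+\frac{|d\lambda|^2+|d\omega|^2}{2\lambda^2}\Big],\nonumber\\
{\cal H}_a&=&-2\nabla_b\pi^b_a+p\,\lambda_{,a}+r\,\omega_{,a}.
\end{eqnarray}
We write $\kappa(N,s)$ for the Hamiltonian vector field of $\int(N{\cal H}+s^a{\cal H}_a)$, and call it a gauge vector.

Each Killing field $V$ of the hyperbolic plane gives a conserved charge $Q_V=\int(pV^\lambda+rV^\omega)$, with $dQ_V=\Omega(\hat V,\cdot)$. A basis of charges is
\begin{equation}
A=2\int(\lambda p+\omega r),\quad B=\int r,\quad C=\int\left[(\lambda^2-\omega^2)r-2\lambda\omega p\right],
\end{equation}
and Geroch's invariant is $K=A^2+4BC$. The vacuum data on our bundle form the set
\[
{\cal C}_n=\{\Phi=0,\ B=2\pi n\}.
\]
The unobservable shift of $\omega$ by a constant is generated by $B$.

In the four-dimensional ADM description $r=\epsilon^{ab}\beta_{a,b}$ locally, and the momentum of $\beta_a$ is $e^a=\epsilon^{ab}\omega_{,b}$. The three-metric is thus described by $q=(\gamma,\lambda,\beta)$, and the ADM momentum is linear in $\mu=(\pi,p,e)$. The kinetic part of ${\cal H}$ is a non-degenerate pointwise quadratic form ${\cal G}(\mu,\mu)$, and a lapse $N$ produces $\dot q=2N{\cal G}\mu$.

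By a {\em constant of motion} we mean a function $F$ on an open subset of $\Gamma$ with two properties. It has a Hamiltonian vector field whose components are smooth fields depending smoothly on $z$, as is needed to form Poisson brackets. Also, $dF(\kappa(N,s))=0$ on ${\cal C}_n$ for all $N,s$. Smoothness in $z$ means that all iterated directional derivatives exist and are jointly continuous in the $C^\infty$ topology.

We call $F$ an {\em observable of degree $d$} if, in addition, $\{F,B\}=0$ on ${\cal C}_n$ and $F$ is a polynomial of degree at most $d$ in $(\pi,p,\omega)$. Its dependence on $(\gamma,\lambda,r)$ is unrestricted. An observable given as a functional of $U(1)$-invariant ADM data takes this form once a linear gauge $\beta=\beta[r]$ is chosen.

Finally, $z\in{\cal C}_n$ is {\em asymmetric} if $\kappa(N,s)+\hat V=0$ has only the zero solution. This says that the spacetime has no further continuous symmetry commuting with $U(1)$, even in combination with a Geroch transformation. Section VI shows that all non-Taub Mixmaster data are asymmetric.

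\medskip\noindent{\bf Theorem 1.} {\em Let $F$ be an observable of degree $d$, and consider a connected component of the set of asymmetric data in its domain. If $n\ne0$, then on that component $F$ is a polynomial in $K$ of degree at most $d/2$. If $n=0$, it is a polynomial in $A$ of degree at most $d$.}\medskip

On $S^3$, in particular, the linear observables are constant there and the quadratic ones have the form $aK+b$.

\section{Localized Variations of the Initial Data}

Call $z$ {\em regular} if there is an integer $k$ for which the following linear map is injective at every $x\in S^2$. It takes $V$ and the $(k+2)$-jet of $(N,s)$ to the $(k+1)$-jet of $(\delta\gamma,\delta X)$ and the $k$-jet of $(\delta\pi,\delta p,\delta r)$ in $\kappa(N,s)+\hat V$. This is an open condition, and it implies asymmetry.

\medskip\noindent{\bf Lemma 1.} {\em The asymmetric data are open in ${\cal C}_n$. Near each of them $\Psi=(\Phi,A,B,C)$ is a linear projection in a suitable smooth chart of $\Gamma$. The regular data are dense among them.}\medskip

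{\em Proof.} The first two statements follow from the usual linearization stability argument \cite{fm}. Asymmetry says that the $L^2$ adjoint $D\Psi^*$ is injective. Its symbol is also injective, with weights 2 for $N$ and 1 for $s$. Hence $D\Psi D\Psi^*$ is Douglis--Nirenberg elliptic and invertible, at $z$ and at nearby data.

Fix $z_1$ near $z$. For $z'$ near $z$, the implicit function theorem and elliptic regularity give a unique small $y$ for which $\Psi(z'+D\Psi^*_{z_1}y)$ has a prescribed value near $\Psi(z)$. This defines the chart. If $z_1$ and $z'$ are analytic and the prescribed value of $\Phi$ is zero, then $y$ is analytic, being a smooth solution of an analytic elliptic system \cite{morrey}. Analytic data are therefore dense.

Let $z$ be analytic and asymmetric. The equation $\kappa(N,s)+\hat V=0$ expresses all second derivatives of $N$ and $s$ through their 1-jets and $V$. As for Killing fields \cite{nomizu}, a formal solution at a point converges and continues along every path. Since $S^2$ is simply connected, it gives a global solution, and so it is zero. The jet map at that point is then injective for large $k$, and compactness gives one $k$ for all points. $\Box$\medskip

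From now on $z$ ranges over a small connected open set ${\cal O}\subset{\cal C}_n$ of regular data. Inverting the jet map by least squares gives a differential operator $(L',L'')$ with
\[
L'(\kappa(N,s)+\hat V)=(N,s),\qquad L''(\kappa(N,s)+\hat V)=V .
\]
Its coefficients depend smoothly on a finite jet of $z$. Define a differential operator $\Pi$ by
\begin{equation}
\Omega(Y,\Pi a)=\Omega(Y-\kappa(L'Y),a). \label{Pi}
\end{equation}
Then $\Pi$ projects onto the solutions of the linearized constraints, and $1-\Pi$ factors through $D\Phi$.

Let $S_z(U)$ be the space of those solutions with compact support in $U$, and $T_z(U)$ the subspace with $\delta B=0$. The tangent space of ${\cal O}$ is $T_z(S^2)$.

\medskip\noindent{\bf Lemma 2.} {\em Let $U\subset S^2$ be non-empty, open and connected.

(a) The forms $dA,dB,dC$ are independent on $S_z(U)$.

(b) $T_z(U)$ is spanned by vectors supported in arbitrarily small discs. Each of its elements extends to a smooth field $u(z')\in T_{z'}(U)$ that depends only on $z'|_U$.

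(c) For smooth $Y$, $\Omega(Y,\cdot)=dQ_V$ on $S_z(U)$ if and only if $Y-\hat V$ is a gauge vector on $U$. Such a $V$ exists if and only if $d(L''Y)=0$ and $Y=\kappa(L'Y)+\widehat{L''Y}$ on $U$.

(d) A formal solution of the linearized constraints at $x\in U$ agrees to any given order with an element of $T_z(U)$.}\medskip

{\em Proof.} Part (c) follows from (\ref{Pi}) and the definition of $L',L''$. Taking $Y=0$ gives (a).

For (b), write $u=\sum\Pi(\chi_iu)$ with a partition of unity. By (a), the values of $\delta B$ can be passed along chains of overlapping discs until each piece has $\delta B=0$. To extend $u$, take $\Pi_{z'}u$ and cancel its $\delta B$ with a multiple of $\Pi_{z'}w$, where $w\in S_z(U)$ and $dB(w)=1$.

For (d), truncate the formal solution at high order, cut it off, apply $\Pi$, and cancel $\delta B$ away from $x$. $\Box$\medskip

The last criterion in (c) consists of differential identities. If $Y$ is smooth, it therefore suffices to verify them on a dense set of points $x$, or of pairs $(z,x)$.

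We also need coordinates for the jets of solutions. Put $\psi_0=X$. For $j\geq1$, let $\psi_j$ be the symmetric trace-free part of $\nabla^jX$, in an orthonormal frame. In three dimensions (\ref{ewm}) determines the whole curvature tensor, so commuting derivatives gives
\begin{equation}
\nabla\psi_j=\psi_{j+1}+(\mbox{terms depending on }\psi_0,\dots,\psi_{j-1}),\qquad j\ge1. \label{exact}
\end{equation}
The $\psi_j$ form an exact set of fields in the sense of Penrose \cite{penrose}. They determine the Taylor series of $(g,X)$ in normal coordinates, and they can be varied freely. For the latter, start $\delta X$ with a harmonic polynomial of degree $j$ and solve the linearized equations degree by degree; the Bianchi identity supplies the compatibility condition for $\delta g$. By Lemma 2(d), vectors in $T_z(U)$ produce arbitrary values of $\delta\psi_0,\dots,\delta\psi_k$ at $x\in U$.

Suppose that $g^{\mu\nu}\partial_\mu X\otimes\partial_\nu X$ has distinct non-zero eigenvalues $\nu_1,\nu_2$, with unit eigenvectors $E_1,E_2$. The orthogonal covectors $\langle E_i,dX\rangle$ then determine an orthonormal spacetime frame. Fix three independent null vectors $l_a$ in that frame, and put
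\[
I^a=\nu_1^{-1}\langle E_1,\psi_2(l_a,l_a)\rangle .
\]
These scalars are invariant under $SL(2,R)$ and under constant rescaling of $g$.

Call $(z,x)$ {\em generic} if the $I^a$ are defined and are local spacetime coordinates. Their Jacobian is a polynomial in $\psi_3$. It is non-zero when $\psi_3$ is a large multiple of $E_1\sum_bl_b^{\otimes3}$, because the matrix $(l_a\cdot l_b)^2$ is invertible. Generic pairs are therefore open and dense in ${\cal O}\times S^2$.

\section{Local Symmetries of the Reduced Equations}

The linearization of (\ref{ewm}), for $h=\delta g$ and $\phi=\delta X$, is
\begin{eqnarray}
\delta R_{\mu\nu}(h)&=&\langle\nabla_{(\mu}\phi,\partial_{\nu)}X\rangle, \label{lin1}\\
\nabla^\mu\nabla_\mu\phi+{\cal R}(\phi,\partial^\mu X)\partial_\mu X&=&h^{\mu\nu}\nabla_\mu\partial_\nu X+\Big(\nabla^\mu h_{\mu\nu}-\frac12\nabla_\nu{\rm tr}\,h\Big)\partial^\nu X, \label{lin2}
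\end{eqnarray}
where ${\cal R}$ is the curvature of the target.

A {\em natural field of order $k$} will mean a tensor that is a formal power series in $\psi_0,\dots,\psi_k$ about a generic jet and is covariant under infinitesimal Lorentz transformations. Its covariant derivative is defined by the chain rule and (\ref{exact}).

\medskip\noindent{\bf Lemma 3.} {\em Every natural solution of (\ref{lin1}) and (\ref{lin2}) has the form
\[
h=fg+{\cal L}_Zg,\qquad \phi=V(X)+Z^\mu\partial_\mu X,
\]
with $f$ a constant, $V$ a Killing field of the hyperbolic plane, and $Z$ a natural vector.}\medskip

{\em Proof.} For a null covector $\eta$ and a target vector $v$, let $W_j(\eta)$ be the derivative of a natural field $W$ with respect to $\psi_j$ in the direction $\eta^{\otimes j}\otimes v$. We suppress $v$. These directions span the space of the $\psi_j$. If $W$ has order at most $j$, with $j\ge1$, then (\ref{exact}) gives
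\begin{equation}
(\nabla_\mu W)_j=\eta_\mu W_{j-1}+\nabla_\mu W_j. \label{comm}
\end{equation}

Write $\eta\odot\zeta=\eta\otimes\zeta+\zeta\otimes\eta$. The principal part of $\delta R_{\mu\nu}$ is algebraically equivalent to ${\cal E}(\nabla,\nabla)h$, where ${\cal E}$ is the symmetric bilinear form defined by
\[
{\cal E}(\eta,\eta)h=\epsilon^{\mu\alpha\beta}\epsilon^{\nu\rho\sigma}\eta_\alpha\eta_\rho h_{\beta\sigma}.
\]
For $\eta\neq0$ the kernel of ${\cal E}(\eta,\eta)$ consists of the tensors $\eta\odot\zeta$.

Let $h$ and $\phi$ have order at most $k\ge1$. Differentiating (\ref{lin1}) with respect to $\psi_{k+2}$ gives ${\cal E}(\eta,\eta)h_k=0$, so
\[
h_k(\eta)=\eta\odot\zeta(\eta).
\]
Here $\zeta$ is a polynomial of degree $k-1$ on the null cone. Indeed, when $\eta$ is written as the square of a complex two-spinor, $\zeta$ is homogeneous and holomorphic away from the origin of ${\bf C}^2$.

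Next differentiate (\ref{lin2}) with respect to $\psi_{k+1}$. The contributions of $h_k$ cancel because $\eta$ is null, leaving
\begin{equation}
2\eta^\mu\nabla_\mu\phi_k(\eta)=\delta_{k1}\,h(\eta,\eta)\,v. \label{transport}
\end{equation}
Suppose $\phi_k$ had exact order $j\geq1$. Differentiating (\ref{transport}) with respect to $\psi_{j+1}$, along a second null covector $\eta'$, would give $(\eta\cdot\eta')(\phi_k)_j=0$, a contradiction. So $\phi_k$ depends on $X$ alone. It is then a Lorentz-invariant symmetric trace-free tensor of positive rank, and it vanishes.

Let $k\ge2$. The right side of (\ref{lin1}) now has order at most $k$. Differentiating with respect to $\psi_{k+1}$ gives
\[
{\cal E}(\eta,\eta)h_{k-1}+2{\cal E}(\eta,\nabla)h_k=0 .
\]
Polarizing the identity ${\cal E}(\theta,\theta)(\theta\odot\zeta)=0$ turns this into
\begin{equation}
h_{k-1}(\eta)-\nabla\odot\zeta(\eta)\in\{\eta\odot\xi:\ \xi\mbox{ a covector}\}. \label{star}
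\end{equation}
Let $\zeta_j(\eta;\eta')$ be the derivative of $\zeta(\eta)$ with respect to $\psi_j$ along $\eta'$, with $\eta'$ independent of $\eta$. We use twice the fact that $\eta'\odot a=\eta\odot b$ forces $a\parallel\eta$ and $b\parallel\eta'$.

The $\psi_{k+1}$ derivative of (\ref{star}) shows that $\zeta_k(\eta;\eta')\parallel\eta$. The symmetry of the second derivatives of $h$ gives $\eta\odot\zeta_k(\eta;\eta')=\eta'\odot\zeta_k(\eta';\eta)$, so it is also parallel to $\eta'$. Hence $\zeta_k=0$.

The $\psi_k$ derivative of (\ref{star}) then shows that $\zeta_{k-1}(\eta';\eta)-\zeta_{k-1}(\eta;\eta')$ is parallel to $\eta$. By antisymmetry it is parallel to $\eta'$ as well, and it vanishes. Thus $\zeta$ is a closed one-form in the variables $\psi_{k-1}$, and $\zeta=Z_{k-1}$ for some $Z$ of order $k-1$.

We can choose $Z$ covariant. For $k\ge3$, integrate the components in the frame determined by $\psi_1$. For $k=2$, the failure of covariance is independent of $\psi_1$ and is a one-cocycle of $so(2,1)$ with values in $R^3$. By Whitehead's lemma it is removed by adding a function of $X$ to $Z$. Subtracting $({\cal L}_Zg,Z^\mu\partial_\mu X)$ now lowers the order of the solution to $k-1$.

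By induction we reach $k=1$. There $\phi_1=0$, and (\ref{transport}) gives $h=fg$. The equation $f_1g=\eta\odot\zeta$ forces $f_1=0$, by comparison of ranks. So $f=f(X)$ and $\phi=V(X)$. The left side of (\ref{lin1}) is $-\frac12(\nabla_\mu\nabla_\nu f+g_{\mu\nu}\nabla^\alpha\nabla_\alpha f)$, and its $\psi_2$ term shows that $f$ is constant. Since $\psi_1$ has rank two, what remains is Killing's equation for $V$. $\Box$

\section{The Polynomial Constants of Motion}

Call $u_1,\dots,u_m$ {\em separated} if $u_i\in T_z(U_i)$ for pairwise disjoint connected open sets $U_i$. A constant of motion has {\em property $(L_m)$} if $D^mF_z(u_1,\dots,u_m)=0$ for all $z\in{\cal O}$ and all separated vectors.

Since the constraints are local, $z+\sum t_iu_i$ satisfies the equations of ${\cal C}_n$ up to terms divisible by some $t_i^2$. By Lemma 1, a smooth function vanishing on ${\cal C}_n$ is a linear combination of those equations with smooth coefficients. Its mixed derivatives along separated vectors therefore vanish. Apply this to $dF(\kappa)$, where $\kappa=\kappa(N,s)$ and $N,s$ are supported in $U_1$. We obtain
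\begin{eqnarray}
D^mF(\kappa,u_2,\dots,u_m)&=&0, \label{g1}\\
D^{m+1}F(\kappa,u_1,\dots,u_m)+D^mF(D\kappa\cdot u_1,u_2,\dots,u_m)&=&0. \label{g2}
\end{eqnarray}

\medskip\noindent{\bf Lemma 4.} {\em An observable of degree $d$ has property $(L_{d+1})$.}\medskip

{\em Proof.} Call a vector {\em pure} if $\delta\gamma=\delta\lambda=\delta r=0$. By hypothesis $D^{d+1}F$ vanishes on pure vectors. We first construct enough of these, and then reach all other vectors by moving the Cauchy surface.

Pairs $(z,x)$ with $p\ne0$ and ${\cal G}(\mu,\mu)\ne0$ at $x$ are open and dense. Indeed, $\psi_1$ can be varied freely, and a lapse vanishing to first order at $x$ varies $\pi(x)$ freely without changing the other variables there.

At such a pair, the linearized Hamiltonian constraint for a pure vector is ${\cal G}(\mu,\delta\mu)=0$, and it determines $\delta p$. The momentum constraints become two first-order equations for $(\delta\pi,\delta\omega)$. Their principal part in $\delta\pi$ is the divergence. Restrict them in two ways, each leaving three unknowns:

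(i) $\delta\omega=0$;

(ii) $\delta\pi^a_a=0$.

In either case the transposed operator takes two functions to three. Its fourth prolongation is a matrix with 45 rows and 42 columns. On the open dense set where its rank is locally constant, it has a smooth non-zero left null vector. Transposing, we get a non-zero differential operator, smooth in $(z,x)$, that takes an arbitrary function to a solution.

Pass to the open dense set where this operator has locally constant order and non-zero principal symbol. In case (i) the symbol is transverse, so it equals $\sigma(\xi)\,\xi^\perp\otimes\xi^\perp$ with $\sigma\not\equiv0$. Its values span all $\delta\pi$. In case (ii) the $\delta\omega$ component of the symbol is non-zero, because a transverse trace-free tensor in two dimensions vanishes. The resulting $\delta e$ then span all vectors.

Thus, for an open dense set of pairs, which we call {\em flexible}, there is a disc $U$ about $x$ with the following property for all data near $z$. Over any compact subset of $U$, the five-dimensional ${\cal G}$-orthogonal complement of $\mu$ is spanned by the values $\delta\mu_\alpha$ of finitely many pure vectors $w_\alpha\in T_z(U)$ that depend smoothly on the data.

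Take disjoint discs $U_1,\dots,U_{d+1}$ of this kind. Assume inductively that, for all data near $z$, $D^{d+1}F$ vanishes when its arguments $j,\dots,d+1$ are pure. Fix all arguments except the $j$-th, with the later ones pure, and let $\ell$ be the resulting linear form on $T_z(U_j)$. It vanishes on pure vectors.

Move the Cauchy surface inside $U_j$ with initial velocity $\kappa=\kappa(N,0)$. The data in the other discs do not change, so $\ell(w_\alpha)$ remains zero. Differentiating this and subtracting (\ref{g2}) gives
\[
\ell(Dw_\alpha\cdot\kappa-D\kappa\cdot w_\alpha)=0 .
\]
The argument of $\ell$ lies in $T_z(U_j)$ and has $\delta q=-2N{\cal G}\delta\mu_\alpha$. By (\ref{g1}), $\ell$ also vanishes on $\kappa$, which has $\delta q=2N{\cal G}\mu$.

Any $u\in T_z(U_j)$ has $\int\delta r=0$, so its $\delta r$ comes from a compactly supported $\delta\beta$. The vectors $\mu,\delta\mu_\alpha$ span all six momentum directions at each point, and the lapses are arbitrary. Hence $u$ differs by a pure vector from a sum of the vectors just found, and $\ell(u)=0$. This completes the induction on $j$.

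By Baire's theorem, the flexible points are dense in $S^2$ for a dense set of $z$. For such $z$, remove the restriction to flexible discs one argument at a time. With the other arguments fixed, the form is $\Omega(Y,\cdot)$ with $Y$ smooth. Near a dense set of points $Y$ is a gauge vector plus a multiple of $\hat\partial_\omega$. By Lemma 2(c) the same holds throughout the connected set $U_j$. Finally, Lemma 2(b) and continuity extend the result to every $z$. $\Box$

\medskip\noindent{\bf Lemma 5.} {\em Let a constant of motion $F$ have property $(L_{m+1})$, with $m\geq1$. Let $u_2,\dots,u_m$ be separated vectors supported in discs with disjoint closures, and let $W$ be the complement of those closures. Then on $T_z(W)$ the form $D^mF_z(\cdot,u_2,\dots,u_m)$ is a linear combination of $dA$ and $dC$.}\medskip

{\em Proof.} Extend the $u_i$ to fields as in Lemma 2(b), and put $G=D^{m-1}F(u_2,\dots,u_m)$. On $T_z(W)$ the form in question is $dG=\Omega(Y_z,\cdot)$, with $Y_z$ smooth in $(z,x)$. By the remark after Lemma 2, it suffices to show that $Y_z$ is a gauge vector plus some $\hat V$ near each generic pair.

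Let $U\subset W$ be a small disc of generic points. In another disc of $W$ choose a solution $w(z)$ of the linearized constraints, depending only on the data there, with $dB(w)=1$. After subtracting a multiple of $\hat\partial_\omega$ from $Y$, we have
\begin{equation}
\Omega(Y,u)=dG(u-dB(u)w),\qquad u\in S_z(U). \label{norm}
\end{equation}
By (\ref{g1}), $Y$ solves the linearized constraints in $U$. It thus determines a linearized solution $(h,\phi)$, as a formal series in time, up to gauge. Fix the gauge by $\delta I^a=0$, as in \cite{bk}. The jets of $(h,\phi)$ on $U$ are then smooth functions of $(z,x)$. We show that they define natural fields.

{\em Covariance.} Let $\kappa$ be a gauge vector supported in $U$. It annihilates $G$ and $B$, commutes with $w$, and preserves $\Omega$. Differentiate (\ref{norm}) along $\kappa$, with $u=\Pi_za$. This gives $\Omega([\kappa,Y],u)=0$, so $[\kappa,Y]$ is a gauge vector in $U$. In other words, when the surface moves, $Y$ follows the linearized evolution up to gauge. The gauge-fixed $h$ and $\phi$ therefore transform as spacetime tensors.

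{\em Locality.} Let $v\in T_z(U')$, where $U'$ is a small disc in $U$, and let $u$ be supported in $U\setminus\overline{U'}$. The vector $u-dB(u)w$ belongs to $T_z(W\setminus\overline{U'})$, and this open set is connected. By $(L_{m+1})$, the derivative of (\ref{norm}) along $v$ vanishes. So $DY\cdot v$ is a gauge vector outside $\overline{U'}$, and $v$ does not change $(h,\phi)$ there. By Lemma 2(b), no $v\in T_z(U)$ that vanishes near $x$ changes the jets of $(h,\phi)$ at $x$.

{\em Finite order.} Let ${\cal Y}$ be a frame component at $x$ of $h$, $\phi$ or one of their covariant derivatives. Joint continuity of $D{\cal Y}$ gives $|D{\cal Y}\cdot v|\le c\|v\|_{C^l}$ for some $l$, locally uniformly in $(z,x)$. Suppose $v$ vanishes to high enough order at $x$, and let $\chi_\varepsilon$ be a cutoff at scale $\varepsilon$ about $x$. Then $\Pi(\chi_\varepsilon v)$, with its $\delta B$ cancelled away from $x$, equals $v$ near $x$ and tends to zero in $C^l$. Hence $D{\cal Y}\cdot v=0$.

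A variation with $\delta\psi_0=\dots=\delta\psi_k=0$ agrees to order $k$ with a diffeomorphism that fixes $x$ and carries the frame along. For large $k$ it therefore leaves ${\cal Y}$ unchanged. Since the $\delta\psi_j$ are free, there are unique smooth coefficients with
\[
\delta{\cal Y}=\sum_{j\le k}{\cal Y}_j\cdot\delta\psi_j
\]
for all variations in $T_z(U)$ and all variations of the frame.

The fields of Lemma 2(b) with disjoint supports commute, so the ${\cal Y}_j$ are again local. They are covariant by uniqueness, and the argument can be repeated on them. Applying the formula to a commutator shows that $({\cal Y}_j)_i=({\cal Y}_i)_j$, so no order above $k$ appears. Applying it to gauge vectors and frame rotations gives the chain rule for $\nabla$ and Lorentz covariance. The iterated coefficients at $(z,x)$ thus define natural fields that solve (\ref{lin1}) and (\ref{lin2}).

Now apply Lemma 3. The $I^a$ are invariant under $V$ and under scaling, so the gauge condition reads $Z^\mu\nabla_\mu I^a=0$, and $Z=0$. Thus $h=fg$ and $\phi=V(X)$, where $f$ and $V$ are constant on $U$ and unchanged by variations in $T_z(U)$. On $T_z(U)$ this says
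\[
dG=dQ_V+f\,\Omega(\hat S,\cdot),
\]
where $\hat S$ is the variation of the data produced by $\delta g=g$.

Under $g\to c^2g$ the symplectic form is multiplied by $c$, so ${\cal L}_{\hat S}\Omega=\frac12\Omega$. The exterior derivative of the last equation therefore gives $f\Omega=0$ on $T_z(U)$. If $\Omega$ vanished there, Lemma 2(c) would make every element of $T_z(U)$ a gauge vector plus a multiple of $\hat\partial_\omega$. Such vectors, together with frame rotations, produce at most seven independent variations of the $\psi_j$. This contradicts their freedom, so $f=0$. $\Box$\medskip

{\em Proof of Theorem 1.} Put $Q=(A,C)$, and suppose that a constant of motion $F$ has property $(L_{m+1})$. By Lemma 5 applied to each argument, and by Lemma 2(a),
\[
D^mF_z(u_1,\dots,u_m)=c_z(dQ(u_1),\dots,dQ(u_m))
\]
for vectors in $m$ small disjoint discs, with a unique $m$-linear form $c_z$ on $R^2$.

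By Lemma 5, $c_z$ is unchanged when one disc is replaced by any other disc avoiding the rest. Such moves connect all configurations, including permuted ones. So $c_z$ is independent of the discs and is symmetric. Its derivative along a vector supported in a further small disc vanishes, by $(L_{m+1})$. These vectors span the tangent space, so $c_z=c$ is constant on ${\cal O}$.

The charges are integrals of local densities, so their second derivatives vanish on separated vectors. It follows, using Lemma 2(b), that the constant of motion $F-c(Q,\dots,Q)/m!$ has property $(L_m)$. Start from Lemma 4 and descend to $(L_1)$, which says that the remainder is constant. We conclude that $F$ is a polynomial of degree at most $d$ in $A$ and $C$ near every regular point.

Regular points are dense among the asymmetric ones. By continuity, $dF$ vanishes on the common kernel of $dA$ and $dC$ at all asymmetric points. By Lemma 1, $F=P(A,C)$ locally, with $P$ smooth. The derivatives of $P$ of order $d+1$ vanish on a dense set, so $P$ is a polynomial. It is the same polynomial throughout a connected component.

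Finally, a shift of $\omega$ has $\delta A=2B$ and $\delta C=-A$. The condition $\{F,B\}=0$ therefore reads $2B\,\partial_AP=A\,\partial_CP$. For $B\ne0$, $P$ is a polynomial in $A^2+4BC$. For $B=0$, it is a polynomial in $A$. $\Box$

\section{The Mixmaster Model and Its Constants of Motion}

Write the Mixmaster metric as $-dt^2+\sum a_i^2(\sigma^i)^2$, and put $\alpha_i=\ln a_i^2$. With lapse $a_1a_2a_3$ and suitably normalized momenta, the Hamiltonian is
\begin{equation}
H=\frac12{\cal Q}(p_1,p_2,p_3)+\frac12{\cal Q}(e^{\alpha_1},e^{\alpha_2},e^{\alpha_3}),\qquad
{\cal Q}(y)=\sum_iy_i^2-2\sum_{i<j}y_iy_j .
\end{equation}
A constant of motion of this system need not extend to inhomogeneous data, so Theorem 1 does not apply to it. The next result is proved independently.

\medskip\noindent{\bf Theorem 2.} {\em Let $F(\alpha,p)$ be polynomial in $p$, with coefficients that are smooth on a connected open set of minisuperspace. If $\{F,H\}=0$ wherever $H=0$, then $F=c+MH$, with $c$ a number and $M$ polynomial in $p$.}\medskip

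{\em Proof.} Modulo $H$, we can write uniquely $F=\sum_{k\le d}F_k$, with $F_k$ homogeneous of degree $k$ in $p$ and trace-free with respect to ${\cal Q}$. For each $\alpha$ the real quadric $H=0$ is Zariski dense in an irreducible complex quadric. Hence $\{F,H\}$ is divisible by $H$.

Let ${\cal D}F_k$ be the trace-free part of $\{F_k,\frac12{\cal Q}(p)\}$. Reduce $\{F,H\}$ modulo $H$ and take the terms of degree $k+1$. They express ${\cal D}F_k$ linearly through $F_{k+2}$ and its first derivatives, with coefficients polynomial in the $e^{\alpha_i}$. In particular ${\cal D}F_d=0$.

The operator ${\cal D}$ has constant coefficients, and its symbol is injective for every non-zero complex covector. Indeed, if a non-zero linear form times $F_k$ is divisible by the irreducible ${\cal Q}$, then so is $F_k$, and a trace-free multiple of ${\cal Q}$ is zero. By the Nullstellensatz, all derivatives of $F_k$ of some fixed order are constant linear combinations of derivatives of ${\cal D}F_k$.

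Thus $F_d$ is a polynomial in $\alpha$. By descending induction, $F$ is a polynomial in $p_i$, $\alpha_i$ and $e^{\alpha_i}$. In particular it extends to the whole minisuperspace, and $\{F,H\}=\Lambda H$ holds in this polynomial ring.

Replacing some of the $e^{\alpha_i}$ by zero is a ring homomorphism that commutes with differentiation. Replacing all three gives a polynomial $f(\alpha,p)$, with top part $F_d$, that is constant along the Kasner solutions. Replacing only $e^{\alpha_2}$ and $e^{\alpha_3}$ gives a constant of motion for the zero-energy solutions of the Bianchi II Hamiltonian $\frac12{\cal Q}(p)+\frac12e^{2\alpha_1}$.

For $b,c>0$ and $w=2bc$, that system has the zero-energy solutions
\begin{eqnarray}
&&e^{\alpha_1}=\frac{w}{\cosh w\tau},\qquad p=(b^2+c^2-w\tanh w\tau,\ b^2,\ c^2),\nonumber\\
&&\alpha_1+\alpha_2=k_2-2c^2\tau,\qquad \alpha_1+\alpha_3=k_3-2b^2\tau,
\end{eqnarray}
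with $k_2,k_3$ arbitrary. As $\tau\to\pm\infty$ they approach, exponentially fast, Kasner solutions with momenta $p^\pm=((b\mp c)^2,b^2,c^2)$. These two Kasner solutions meet at $\tau=0$, at an arbitrary point of the plane $\alpha_1=\ln4bc$. Since $\alpha$ grows only linearly in $\tau$, the Bianchi II constant of motion tends at each end to the corresponding value of $f$. Therefore
\[
f(\alpha,p^+)=f(\alpha,p^-)\qquad\mbox{whenever }\alpha_1=\ln4bc .
\]
Both sides are polynomials in $\alpha,b,c$, and $\ln4bc$ is not an algebraic function. So the equality holds for every $\alpha$.

Hence, for fixed $\alpha$, the restriction of $f$ to the cone ${\cal Q}(p)=0$ is invariant under the reflection
\[
p_1\mapsto2(p_2+p_3)-p_1 .
\]
By symmetry it is invariant under the two analogous reflections.

A section $p_3={\rm const}\ne0$ of the cone is a parabola, parametrized polynomially by $u=p_1-p_2$. The first two reflections act on it by $u\mapsto\pm2p_3-u$. So $f$ is a periodic polynomial in $u$, and on the cone it depends only on $p_3$. In the same way it depends only on $p_2$. It is therefore constant on the cone.

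If $d\geq1$, it follows that $F_d$ vanishes on the cone, and being trace-free it is zero. So we may take $d=0$, and then ${\cal D}F_0=0$ says that $F_0$ is constant. $\Box$\medskip

The proof is unchanged for Bianchi VIII, where one $e^{\alpha_i}$ changes sign in $H$.

The restriction of $K$ to the Mixmaster model is quadratic in $p$, so it is constant on $H=0$. Rescaling the spacetime metric by $c^2$ multiplies $K$ by $c^4$, and the constant must be zero. This recovers the result of \cite{bm} without evaluating any integral.

We now locate the Mixmaster data in ${\cal C}_1$. A solution is non-Taub if no two of the $a_i$ are identically equal.

\medskip\noindent{\bf Theorem 3.} {\em Non-Taub Mixmaster data are asymmetric. Near them, $K=0$ is a smooth hypersurface in ${\cal C}_1$, with $K>0$ on one side and $K<0$ on the other.}\medskip

{\em Proof.} By uniqueness for the linearized equations, a solution of $\kappa(N,s)+\hat V=0$ extends to a Killing field $\zeta$ of $g$ with ${\cal L}_\zeta X=-V(X)$.

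Suppose $V\ne0$. The base $S^2$ is the sphere of unit vectors $y$, with $\lambda$ proportional to $\sum a_i^2y_i^2$. The half-turns about its three axes preserve $g$ and $X$. Averaging over them, we may assume that $\zeta$ is invariant.

The world line over the $i$-th axis is fixed by a half-turn. It is therefore a geodesic of $g$, and $\zeta$ is tangent to it with constant length. If that length is non-zero, $X$ moves along an orbit of $V$ at constant speed. If it is zero, $X$ stays at the single zero of $V$.

In both cases $\ln\lambda$ has bounded derivative with respect to the proper time of $g$, whose element is $\lambda^{1/2}dt$. So $1/a_i$ is a Lipschitz function of $t$, for each $i$. This is impossible, because the volume of a vacuum Bianchi IX universe reaches zero in finite proper time \cite{lw}.

Thus $V=0$. As the base is simply connected, $\zeta$ lifts to a Killing field of the four-metric that commutes with the $U(1)$ generator. A Killing field of a vacuum spacetime is tangent to any compact slice of non-zero constant mean curvature \cite{mt}. On a slice where the $a_i$ are distinct, the isometry algebra is $su(2)$. The centralizer of the $U(1)$ generator in $su(2)$ consists of its multiples, so $\zeta=0$.

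By Lemma 1, $dA$ and $dC$ are then independent on ${\cal C}_1$. Hence $dK=2A\,dA+8\pi\,dC\neq0$. $\Box$

\section{Conclusions}

Among the functionals polynomial in the momenta, Geroch's invariant generates all the observables of the $U(1)$-symmetric vacuum theory on $S^3$, near any solution without further symmetry. Allowing higher degree or arbitrary spatial non-locality produces nothing new. In the Mixmaster model no non-trivial polynomial constant of motion exists at all, because none can survive the bounces off all three walls. The vanishing of $K$ there is forced, and generic $U(1)$-symmetric perturbations move $K$ away from zero at first order, in either direction.

Polynomiality enters Theorem 1 only through Lemma 4. The same conclusion therefore holds for any observable with property $(L_{d+1})$ near the regular data. Some restriction of this kind is needed to exclude observables such as the value of a curvature invariant at a dynamically selected event. We have not treated bases of higher genus, where the harmonic part of $e^a$ is also conserved. Nor have we addressed the suggestion of \cite{gm} that the sign of $K$ is related to the nature of the singularity.

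\end{document}
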